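\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\sD}{\mathscr D}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\wt}{wt}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Hypergraph Catalan numbers]{Differential equations and exact asymptotics for hypergraph Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
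\keywords{Catalan numbers, generating functions, asymptotics, differential Galois theory}
\subjclass[2020]{Primary 05A15, 05A16; Secondary 12H05}

\begin{abstract}
The hypergraph Catalan numbers $C_n^{(m)}$ count closed walks on trees that use every edge $2m$ times. Gunnells described their generating function by a functional equation and conjectured their leading asymptotics for fixed $m$, which Hainzl proved. For every $m\geq2$ we show that the generating function satisfies an algebraic differential equation of order $m-1$ and none of lower order, even if D-finite coefficients are allowed. In particular the $C_n^{(m)}$ are not P-recursive. We also approximate $C_n^{(m)}$ with error bounds that are uniform in $m$, $n$ and the number of terms, and we prove an exact formula that gives the asymptotics together with the exponentially small corrections of every order.
\end{abstract}

\maketitle

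\section{Introduction}\label{s:intro}

\subsection{}
The \emph{hypergraph Catalan numbers} $(C_n^{(m)})_{n\geq0}$ were introduced by Gunnells \cite{gunnells}. They are the Catalan numbers when $m=1$, and the next two sequences are
\begin{align*}
m=2:&\quad 1,1,6,57,678,9270,139968,\dotsc\\
m=3:&\quad 1,1,20,860,57200,5344800,682612800,\dotsc.
\end{align*}
They count tours on trees, labeled plane trees and polygon gluings, among other things.

Gunnells used the plane trees to determine the series $F_m(x)=\sum_nC_n^{(m)}x^n$ implicitly \cite[Theorem 5.6]{gunnells}. He remarked that for $m\geq2$ it seems not to be algebraic, so that the familiar Catalan recurrence is lost \cite[Remark 5.7]{gunnells}. He also conjectured a formula for the growth of $C_n^{(m)}$, leaving the higher terms open. The conjecture was settled by Hainzl \cite[Theorem 1]{hainzl}: for fixed $m\geq2$,
\begin{equation}\label{eq:hainzl}
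C_n^{(m)}\sim2\eta\sqrt{\frac{m}{(2\pi n)^{m-1}}}\Bigl(\frac{m^m}{m!}\Bigr)^n(n!)^{m-1}\qquad(n\to\infty).
\end{equation}
Here and below, $\eta=e^{3/2}$ if $m=2$ and $\eta=1$ if $m\geq3$.

\subsection{}
Our aim is to sharpen both of these theorems. We prove the following for all $m\geq2$.
\begin{enumerate}
\item The least order of an algebraic differential equation for $F_m$ is exactly $m-1$. This remains true if the coefficients may be any series obtained by repeatedly solving linear differential equations (Theorem \ref{thm:ode}). Thus the $C_n^{(m)}$ satisfy no linear recurrence with polynomial coefficients.
\item There is an explicit sum of positive integers approximating $C_n^{(m)}$ whose error lies between the first omitted term and a constant multiple of it. The constant is independent of $m$, of $n$, and of the number of terms, which can be as large as $(1/2-\varepsilon)n$ (Theorem \ref{thm:uniform}). One consequence is that \eqref{eq:hainzl} holds for varying $m\geq3$ exactly when $m=o(n)$.
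\item There is a finite formula $C_n^{(m)}=I_1-I_3+I_5-\dotsb$, in which each $I_k$ is a single integral. For fixed $m$ and $k$, the ratio $I_k/I_1$ has order $k^{-(m-1)n}$ times a power of $n$. We find the leading term of every $I_k$, and show that each has a complete asymptotic expansion (Theorem \ref{thm:exact}).
\end{enumerate}

For fixed $m$, the mere existence of an expansion of $C_n^{(m)}$ in powers of $1/n$ can also be extracted from general results on divergent series, due to Borinsky \cite{borinsky} for $m=2$ and to Chen--M\"oller--Zagier \cite[Appendix]{cmz} for $m\geq3$. What is new in (2) and (3) is the uniformity, the exact formula, and the terms that are smaller than every power of $1/n$.

The paper is arranged as follows. We fix notation in \S\ref{s:def}. Statements (1), (2) and (3) are proved in \S\ref{s:gf}, \S\ref{s:approx} and \S\ref{s:asymp}, and the three proofs are independent of each other. In \S\ref{s:mm} we observe that the $C_n^{(m)}$ arise in a matrix model with a positive measure, and so form a moment sequence.

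\section{Hypergraph Catalan numbers}\label{s:def}

\subsection{}
For a tree $T$, let $a^{(m)}(T)$ be the number of closed walks on $T$, with any starting vertex, that cross each edge exactly $2m$ times. By definition, $C_n^{(m)}$ is the sum of $a^{(m)}(T)/|\operatorname{Aut}T|$ over the unlabeled trees with $n$ edges.

From now on $m\geq2$, and we put
\[
r=m-1,\qquad A=\frac{m^m}{m!},\qquad w_d=\frac{(md)!}{(m!)^d\,d!}.
\]
Then $w_0=w_1=1$, and
\begin{equation}\label{eq:rho}
\rho_d:=\frac{w_{d+1}}{w_d}=\binom{md+r}{r}=A\prod_{j=1}^r\Bigl(d+\frac jm\Bigr).
\end{equation}
We need the divergent series
\[
h(u)=\sum_{d\geq0}w_du^d,\qquad\ell(u)=\frac{h(u)-1}{u}=\sum_{d\geq0}w_{d+1}u^d.
\]

\begin{thm}[{\cite[Theorem 5.6, Remark 5.7]{gunnells}}]\label{thm:gunnells}
Let $f$ be the power series with $f=x\ell(f)$. Then
\begin{equation}\label{eq:F}
F_m=h(f)=1+f^2/x.
\end{equation}
\end{thm}

The second equality is credited in \cite{gunnells} to Mark Wilson. The first one says that
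\begin{equation}\label{eq:trees}
C_n^{(m)}=\sum_T\prod_{v\in T}w_{\deg v},
\end{equation}
where $T$ runs over the plane trees with $n$ edges (cf.~\cite[Theorem 2]{hainzl}). Applying Lagrange inversion to $f^2$ in \eqref{eq:F}, we obtain
\begin{equation}\label{eq:lagrange}
C_n^{(m)}=\frac2{n+1}[u^{n-1}]\,\ell(u)^{n+1}\qquad(n\geq1).
\end{equation}
For example, if $m=2$ then $\ell=1+3u+15u^2+\dotsb$, and $C_3^{(2)}=\frac12(4\cdot15+6\cdot9)=57$.

\section{Generating functions and differential equations}\label{s:gf}

\subsection{}
Let $\theta=u\,d/du$. By \eqref{eq:rho} we have
\begin{equation}\label{eq:L}
Lh=1,\qquad\text{where}\quad L=1-u\binom{m\theta+r}{r}.
\end{equation}
Substituting $u=f(x)$ turns $\theta$ into $(f/f')\,d/dx$ and $h$ into $1+f^2/x$. So \eqref{eq:L} becomes a nonlinear differential equation for $f$. For $m=2$ it reads
\[
2f^3=xf'\,(x-f+5f^2).
\]
We will show that the order of this equation cannot be lowered, even over a very large field of coefficients. We write $k\langle y\rangle$ for the field generated over $k$ by $y$ and its derivatives.

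\begin{defn}
Let $\sD$ be the smallest differential subfield of $\CC(\!(x)\!)$ that contains $\CC(x)$ and contains every Laurent series satisfying a nonzero homogeneous linear differential equation with coefficients in $\sD$.
\end{defn}

Thus $\sD$ contains the D-finite series, the solutions of linear equations with D-finite coefficients, and so on.

\begin{thm}\label{thm:ode}
Let $m\geq2$. The series $F_m$ satisfies an algebraic differential equation of order $m-1$ over $\CC(x)$. On the other hand,
\[
F_m,\quad\frac{dF_m}{dx},\quad\dotsc,\quad\frac{d^{m-2}F_m}{dx^{m-2}}
\]
are algebraically independent over $\sD$. In particular $F_m\notin\sD$, and $(C_n^{(m)})_{n\geq0}$ is not P-recursive.
\end{thm}

For comparison, Klazar \cite{klazar} used nonlinear differential equations to show that certain counts of chord diagrams are not P-recursive, and Bostan--Jim\'enez-Pastor \cite{bjp} showed that the series of labeled trees cannot be reached by iterating linear equations. Our strategy, which is to show that independent copies of the equation have no rational first integral, comes from the model-theoretic notion of orthogonality to the constants; see Jaoui \cite{jaoui}, and \cite[Remark 3.4]{flln} for its connection with iterated linear equations. No model theory is needed below.

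\subsection{}\label{ss:pv}
We recall the facts we use from Picard--Vessiot (PV) theory \cite[Chs.~1--2]{vdps}, \cite[Ch.~VI]{kolchin}. Let $k$ be a differential field with field of constants $\CC$. A PV extension $K/k$ for a linear differential equation is a differential field with constants $\CC$ that is generated over $k$ by a full space of solutions.
\begin{itemize}
\item PV extensions exist and are unique up to isomorphism. The group $\Gal(K/k)$ is linear algebraic, its fixed field is $k$, and its dimension is the transcendence degree of $K/k$. It acts irreducibly on the solutions if and only if the differential operator is irreducible over $k$.
\item Suppose $K$ and a differential extension $k'$ of $k$ lie in a common differential field with constants $\CC$. Then $Kk'/k'$ is a PV extension, and its group is isomorphic to $\Gal(K/K\cap k')$. In particular, if $K\cap k'=k$, then $K$ and $k'$ are algebraically disjoint over $k$.
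\end{itemize}

We begin with the linear equation \eqref{eq:L}, for which the argument is a standard one. Let $V$ be the $r$-dimensional space of solutions of $Ly=0$ in a PV extension of $\CC(\!(u)\!)$. Put $P=\CC(u)\langle V\rangle$ and $S=P\langle h\rangle$, and let $G=\Gal(P/\CC(u))$. The constants of $S$ are $\CC$.

\begin{lem}\label{lem:linear}
The representation $V$ of $G$ is irreducible and nontrivial. The derivatives $h_j=d^jh/du^j$, $0\leq j<r$, are algebraically independent over $P$.
\end{lem}

\begin{proof}
The operator $L$ preserves the lowest term of any nonzero Laurent series, so it is injective on $\CC(\!(u)\!)$. Hence $Ly=0$ has no nonzero rational solution, and $V$ is nontrivial. Likewise $Ly=1$ has no rational solution, since $h$ diverges.

In $L$ the coefficient of $\theta^0$ has valuation $0$, and those of $\theta,\dotsc,\theta^r$ have valuation $1$. So the Newton polygon of $L$ at $u=0$ has one bounded edge, from $(0,0)$ to $(r,1)$. Newton polygons add when operators are multiplied \cite[\S3.3]{vdps}, and this edge has no interior lattice point. Thus $L$ is irreducible, and so is $V$.

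The field $S$ is a PV extension of $\CC(u)$ for $(d/du)\circ L$, with solution space $V\oplus\CC h$. Its group $\tilde G$ maps onto $G$, and the kernel $\Gal(S/P)$ acts faithfully on $h+V$ by translations. These translations form a closed $G$-stable subgroup of $V$. Such a subgroup is a linear subspace, hence is $0$ or $V$.

Suppose it is $0$. Then $\tilde G$ acts faithfully and irreducibly on $V$, so it is reductive. Therefore $V$ has a stable complement in $V\oplus\CC h$. The complement meets $h+V$ in one point, which is fixed by $\tilde G$ and is thus a rational solution of $Ly=1$. This is impossible. So $\Gal(S/P)$ has dimension $r$, and $S=P(h_0,\dotsc,h_{r-1})$ has transcendence degree $r$ over $P$.
\end{proof}

\subsection{}
Now identify $\CC(\!(u)\!)$ with $\CC(\!(x)\!)$ through $u=f(x)$. By \eqref{eq:F} we have $h=F_m$ and $x=u^2/(h-1)$. Let $\bh$ be the column vector with entries $h_0,\dotsc,h_{r-1}$, and put
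\[
E=\CC(u,\bh)=\CC(x)(u,h_1,\dotsc,h_{r-1}).
\]
By Lemma \ref{lem:linear}, $E$ is purely transcendental of degree $r$ over $\CC(x)$. It is stable under $d/du$, and hence under $d/dx=(dx/du)^{-1}d/du$.

Unless stated otherwise, the derivation is now $d/dx$. For a differential field $k\supset\CC(x)$, let $k_N$ be the fraction field of $k\otimes E\otimes\dotsb\otimes E$, with $N$ copies of $E$ and the tensor products taken over $\CC(x)$. This is a differential field, purely transcendental over $k$. The next lemma is the main step.

\begin{lem}\label{lem:constants}
For every $N\geq1$, the field of constants of $\CC(x)_N$ is $\CC$.
\end{lem}

\begin{proof}
We first choose coordinates. Regard $E$ as the field of rational functions on the space $\CC^{r+1}$ with coordinates $(u,\bh)$. Write \eqref{eq:L} as a system $d\bh/du=B\bh+\bb$, where $B$ and $\bb$ are rational in $u$. Near a general point, choose a holomorphic solution $\bh^0(u)$ and a fundamental matrix $Y(u)$ of the homogeneous system, and put
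\[
\bc=Y(u)^{-1}\bigl(\bh-\bh^0(u)\bigr).
\]
Then
\begin{equation}\label{eq:omega}
\omega:=d\bh-(B\bh+\bb)\,du=Y(u)\,d\bc.
\end{equation}
The functions $(u,\bc)$ are local coordinates, and $\bc$ is constant along solutions. Since $dx/du\neq0$, the functions $(x,\bc)$ are local coordinates too. In the latter coordinates the derivation of $E$ is $\partial/\partial x$.

Let $S'$ be the field of meromorphic germs generated by $E$ and the entries of $Y$. It has two properties.
\begin{enumerate}
\item[(a)] It is stable under $\partial/\partial x$ and all $\partial/\partial c_a$. Indeed, by \eqref{eq:omega} the Jacobian matrix of $(x,\bc)$ with respect to $(u,\bh)$ has entries in $S'$. So does its inverse, and $dY=BY\,du$.
\item[(b)] Its only elements killed by $\partial/\partial x$ are the complex numbers. Indeed, $\CC(u,Y)\simeq P$ by uniqueness of PV extensions, and the coordinates $h_j$ are algebraically independent over $\CC(u,Y)$. By Lemma \ref{lem:linear}, the fields $S'$ and $S$ are therefore isomorphic, compatibly with $d/du$.
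\end{enumerate}

The field $\CC(x)_N$ consists of the rational functions in the independent variables
\begin{equation}\label{eq:vars}
x,\quad u_i,\quad h_{ij}\qquad(1\leq i\leq N,\ 1\leq j<r),
\end{equation}
where $i$ indexes the copies of $E$. Taking the same base point in each copy gives local coordinates $(x,\bc_1,\dotsc,\bc_N)$, in which the derivation is again $\partial/\partial x$. Let $\Phi\in\CC(x)_N$ satisfy $\partial\Phi/\partial x=0$. We claim that
\begin{equation}\label{eq:translation}
\sum_{i=1}^N\frac{\partial\Phi}{\partial c_{ia}}=0\qquad(1\leq a\leq r).
\end{equation}

To see this, write $\Phi$ as a quotient of polynomials in the variables \eqref{eq:vars}. Substitute $\bc_i=\bc+\bv_i$, and expand both polynomials as Taylor series in the $Nr$ entries of the $\bv_i$. The Taylor coefficients are functions of $(x,\bc)$, and they lie in $S'$ by (a). After ordering the $Nr$ variables we can divide, and this expands $\Phi$ as an iterated Laurent series over $S'$. On such expansions $\partial/\partial x$ acts coefficient by coefficient, and $\sum_i\partial/\partial c_{ia}$ acts by applying $\partial/\partial c_a$ to each coefficient. The first operator kills $\Phi$, so by (b) all the coefficients are complex numbers. Hence the second operator kills $\Phi$ as well, which is \eqref{eq:translation}.

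Next, $dx$ and the entries of the copies $\omega_1,\dotsc,\omega_N$ of $\omega$ are a basis of the rational $1$-forms. Since $\partial\Phi/\partial x=0$, we have $d\Phi=\sum_i\lambda_i\omega_i$, where the $\lambda_i$ are row vectors of \emph{rational} functions. By \eqref{eq:omega}, equation \eqref{eq:translation} says that
\[
\sum_{i=1}^N\lambda_iY(u_i)=0.
\]
Suppose some $\lambda_i$ is nonzero. Give general values to all the variables \eqref{eq:vars} except $u_i$. The matrices $Y(u_j)$ with $j\neq i$ become constant. We obtain a nonzero row vector $\mu\in\CC(u)^r$ such that $\mu Y(u)$ is rational. Then $y\mapsto\sum_{j=0}^{r-1}\mu_j\,d^jy/du^j$ is a nonzero $G$-equivariant map from $V$ to $\CC(u)$, on which $G$ acts trivially. This contradicts Lemma \ref{lem:linear}. So $d\Phi=0$ and $\Phi\in\CC$.
\end{proof}

\begin{lem}\label{lem:step}
Let $k\supset\CC(x)$ be a differential field such that every $k_N$ has constants $\CC$, and let $K/k$ be a PV extension.
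\begin{enumerate}
\item If $K$ and $k_N$ lie in a common differential extension of $k$ with constants $\CC$, then they are algebraically disjoint over $k$.
\item Every $K_N$ has constants $\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by \S\ref{ss:pv} it suffices to show that $K\cap k_N=k$. Suppose $y\in K\cap k_N$ is not in $k$. Then $y$ is transcendental over $k$, because $k_N/k$ is purely transcendental. Take $M$ larger than the transcendence degree of $K/k$. Form a PV extension of $k_{MN}$ for the equation defining $K$, and let $K'\simeq K$ be the subfield generated over $k$ by the solutions.

The field $k_{MN}$ contains $M$ copies $k^{(1)},\dotsc,k^{(M)}$ of $k_N$ that are algebraically independent over $k$. By uniqueness of PV extensions, each isomorphism $k_N\to k^{(j)}$ extends to an isomorphism $Kk_N\to K'k^{(j)}$. This carries solutions to solutions, and so carries $K$ to $K'$. The $M$ images of $y$ therefore all lie in $K'$. They are algebraically independent over $k$, which contradicts the choice of $M$.

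For (2), form a PV extension of $k_N$ for the same equation. It has constants $\CC$ and is generated by $k_N$ and a copy of $K$. By (1), the $Nr$ generators $u_i,h_{ij}$ of $k_N/k$ stay algebraically independent over this copy. So the extension is isomorphic to $K_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
Call a differential field $k$ with $\CC(x)\subset k\subset\CC(\!(x)\!)$ \emph{good} if $u,h_1,\dotsc,h_{r-1}$ are algebraically independent over $k$ and every $k_N$ has constants $\CC$. By Lemmas \ref{lem:linear} and \ref{lem:constants}, $\CC(x)$ is good.

Let $k$ be good, and let $y\in\CC(\!(x)\!)$ satisfy a nonzero homogeneous linear equation over $k$. In a PV extension of $\CC(\!(x)\!)$ for this equation, the solutions generate a PV extension $K/k$ containing $k\langle y\rangle$. Since $kE\simeq k_1$, the two parts of Lemma \ref{lem:step} show that $k\langle y\rangle$ is good. Any finite subset of $\sD$ lies in a field reached from $\CC(x)$ by finitely many such steps. Hence $\sD E$ has transcendence degree $r$ over $\sD$.

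Finally let $E'=\CC(x)\langle F_m\rangle\subset E$. As $u^2=x(F_m-1)$, the field $E'(u)$ is algebraic over $E'$. It is stable under $d/dx$, and hence under $d/du$. It contains $u$ and $h$, so it equals $E$. Consequently $k\langle F_m\rangle$ has transcendence degree $r$ over $k$, both for $k=\CC(x)$ and for $k=\sD$. This transcendence degree is the least order of a nonzero algebraic differential equation for $F_m$ over $k$, and the theorem follows.
\end{proof}

\section{Approximating the $C_n^{(m)}$}\label{s:approx}

\subsection{}
The sum \eqref{eq:trees} is dominated by trees with one vertex of very large degree. This is the idea behind Hainzl's proof of \eqref{eq:hainzl}, and it was studied earlier for other superexponential weights by Janson--Jonsson--Stef\'ansson \cite{jjs}. It suggests sorting the terms by their largest degree $n-j$. Put
\[
T_j=2w_{n-j}\,[u^j]\ell(u)^n,\qquad R_K=C_n^{(m)}-\sum_{j<K}T_j.
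\]
The first few terms are
\[
T_0=2w_n,\qquad T_1=2nw_2w_{n-1},\qquad T_2=2\Bigl(nw_3+\binom n2w_2^2\Bigr)w_{n-2}.
\]

\begin{thm}\label{thm:uniform}
Let $m\geq2$, $n\geq2$ and $0\leq K<(n-1)/2$.
\begin{enumerate}
\item We have $T_K\leq R_K\leq n^5T_K$.
\item Let $0<\varepsilon<1/2$. If $K\leq(1/2-\varepsilon)n$, then $R_K\leq c_\varepsilon T_K$, where $c_\varepsilon$ depends only on $\varepsilon$.
\item We have $T_K\leq2w_n\,e^{\pi\sqrt{2n}}\,\binom{K+2}{2}^{m-1}\binom nK^{-(m-1)}$.
\end{enumerate}
\end{thm}

For example, $C_5^{(5)}=11126161436292$, while
\[
T_0=10389345718752,\quad T_1=615969113760,\quad R_1=736815717540.
\]
If we take $K=\lfloor n/2\rfloor-1$, then (1) and (3) show that the relative error is at most $2^{-(m-1)(n-O(\sqrt n))}$, with an absolute implied constant.

\begin{proof}
Give a vector $\bd$ of nonnegative integers the weight $\wt(\bd)=\prod_iw_{d_i+1}$. By \eqref{eq:lagrange}, $C_n^{(m)}$ is $2/(n+1)$ times the total weight of the vectors of length $n+1$ and sum $n-1$. For $0\leq j\leq n-2$, let $B_j$ be the total weight of the vectors of length $n$ and sum $j$ whose entries are at most $n-1-j$. Put $U_j=2w_{n-j}B_j$.

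The vectors with largest entry $n-1-j$ contribute at most $U_j$ to $C_n^{(m)}$, as one sees by choosing the position of that entry. If $j<(n-1)/2$, the position is unique and the bound on the other entries is automatic. The contribution is then exactly $U_j=T_j$. Therefore
\begin{equation}\label{eq:sandwich}
T_K=U_K\leq R_K\leq\sum_{j=K}^{n-2}U_j.
\end{equation}

As in \cite{hainzl}, we compare terms by transferring one unit to the largest entry. Let $0\leq j\leq n-3$ and $D=n-1-j$. The entries of a vector counted by $B_{j+1}$ add up to $j+1$, and lowering a positive entry by $1$ gives a vector counted by $B_j$. Hence
\[
(j+1)B_{j+1}\leq\sum_{\bd}\wt(\bd)\sum_{i:\,d_i\leq D-2}(d_i+1)\rho_{d_i+1},
\]
where $\bd$ runs over the vectors counted by $B_j$. By \eqref{eq:rho}, $\rho_d$ is an increasing convex function of $d\geq0$. Convexity gives $(d+1)\rho_{d+1}\leq\rho_1+d\rho_{d+2}$, so the inner sum is at most $n\rho_1+j\rho_{\min(j+2,D)}$.

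We have $w_{n-j}=\rho_Dw_{n-j-1}$. Also \eqref{eq:rho} shows that $\rho_d/\rho_D\leq((d+1)/(D+1))^r$ for $d\leq D$. Combining these, we get
\begin{equation}\label{eq:kappa}
U_{j+1}\leq\kappa_jU_j,\qquad\kappa_j=\frac n{j+1}\Bigl(\frac2{n-j}\Bigr)^r+\min\Bigl(1,\frac{j+3}{n-j}\Bigr)^r.
\end{equation}
Both numbers raised to the power $r$ are at most $1$. So we have a bound that does not involve $m$:
\begin{equation}\label{eq:kappa2}
\kappa_j\leq\frac2{j+1}+\frac2{n-j}+\min\Bigl(1,\frac{j+3}{n-j}\Bigr).
\end{equation}

The right side is at most $(1+\frac2{j+1})(1+\frac2{n-j})$. These numbers lie between $1$ and $5$, and their product over $0\leq j\leq n-3$ is $\binom{n+2}4\leq n^4$. Thus
\begin{equation}\label{eq:tail}
\sum_{j=J}^{n-2}U_j\leq n^5U_J\qquad(0\leq J\leq n-2),
\end{equation}
and (1) follows from \eqref{eq:sandwich}.

For (2), let $J=\lfloor(1-\varepsilon)n/2\rfloor$. Then $K\leq J\leq n-2$ and $J-K\geq\varepsilon n/2-1$. If $14/\varepsilon\leq j<J$, then \eqref{eq:kappa2} gives
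\[
\kappa_j\leq\frac7j+\frac{1-\varepsilon}{1+\varepsilon}\leq1-\frac\varepsilon2.
\]
For smaller $j$ we use $\kappa_j\leq5\leq7(1-\varepsilon/2)$. So $U_j\leq7^{1+14/\varepsilon}(1-\varepsilon/2)^{j-K}T_K$ for $K\leq j\leq J$. By \eqref{eq:sandwich} and \eqref{eq:tail},
\[
\frac{R_K}{T_K}\leq7^{1+14/\varepsilon}\Bigl(\frac2\varepsilon+n^5\bigl(1-\tfrac\varepsilon2\bigr)^{\varepsilon n/2-1}\Bigr),
\]
which is bounded as a function of $n$.

For (3), note that \eqref{eq:kappa} implies
\[
\kappa_j\leq\Bigl(\frac{j+3}{n-j}\Bigr)^r\Bigl(1+\frac{2n}{(j+1)^2}\Bigr).
\]
We multiply these inequalities over $j<K$, and use
\[
\prod_{i\geq1}\Bigl(1+\frac{y^2}{i^2}\Bigr)=\frac{\sinh\pi y}{\pi y}\leq e^{\pi y}
\]
with $y=\sqrt{2n}$.
\end{proof}

\begin{cor}\label{cor:uniform}
For $m\geq3$ and $n\geq4$ we have, with an absolute implied constant,
\[
C_n^{(m)}=\frac{2\,(mn)!}{(m!)^n\,n!}\Bigl(1+O\bigl(n(2/n)^{m-1}\bigr)\Bigr).
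\]
The error term tends to $0$ as $m+n\to\infty$. If $m=m(n)\geq3$, then \eqref{eq:hainzl} holds if and only if $m=o(n)$.
\end{cor}

\begin{proof}
Take $K=1$ and $\varepsilon=1/4$, and note that $T_1/T_0=n\rho_1/\rho_{n-1}\leq n(2/n)^r$. For the last claim write $n!=\sqrt{2\pi n}\,(n/e)^ne^{s(n)}$, so that $s(n)\sim1/(12n)$. The quotient of $2w_n$ by the right side of \eqref{eq:hainzl} is $\exp(s(mn)-ms(n))$. This tends to $1$ exactly when $m/n\to0$.
\end{proof}

\section{An exact formula and its asymptotics}\label{s:asymp}

\subsection{}
To see terms smaller than those reached in \S\ref{s:approx}, we replace the divergent series $h$ by an analytic function. Let $\xi=A\gamma_1\dotsb\gamma_r$, where the $\gamma_j$ are independent random variables and $\gamma_j$ has density $t^{j/m-1}e^{-t}/\Gamma(j/m)$ on $(0,\infty)$. Then
\[
\EE(\xi^s)=A^s\prod_{j=1}^r\frac{\Gamma(s+j/m)}{\Gamma(j/m)},
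\]
so $\EE(\xi^d)=w_d$ by \eqref{eq:rho}. Write the density of $\xi$ as $q(t)/t$. By Mellin inversion,
\begin{equation}\label{eq:mellin}
q(t)=\frac1{2\pi i}\int_{\Re s=\sigma}\EE(\xi^s)\,t^{-s}\,ds\qquad(\sigma>-1/m).
\end{equation}
For instance, $q(t)=\sqrt{t/(2\pi)}\,e^{-t/2}$ when $m=2$.

In general $q(t)$ is the Meijer function $G^{r,0}_{0,r}(t/A\mid\frac1m,\dotsc,\frac rm)$ divided by $\prod_j\Gamma(j/m)=(2\pi)^{r/2}m^{-1/2}$. The classical expansion of this function \cite[\S5.7]{luke} says that, as $t\to\infty$,
\begin{equation}\label{eq:q}
q(t)\sim c\,\tau^{1/2}e^{-r\tau}\Bigl(1+\frac{q_1}\tau+\frac{q_2}{\tau^2}+\dotsb\Bigr),
\end{equation}
where $\tau=(t/A)^{1/r}$, $c=\sqrt{m/(2\pi r)}$, and the $q_i$ are constants.

\begin{defn}
Let $H(t)$ be the principal value of $\int_0^\infty q(s)\,ds/(t-s)$. For odd $k\leq n+1$, put
\[
I_k(n)=\frac{2\pi^{k-1}}{n+1}\binom{n+1}k\int_0^\infty t^{2n-1}H(t)^{n+1-k}q(t)^k\,dt.
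\]
\end{defn}

\begin{thm}\label{thm:exact}
For all $m\geq2$ and $n\geq1$ we have the finite sum
\begin{equation}\label{eq:exact}
C_n^{(m)}=I_1(n)-I_3(n)+I_5(n)-\dotsb.
\end{equation}
Fix $m$ and an odd $k$, and let $n\to\infty$. Then there is a complete asymptotic expansion
\begin{equation}\label{eq:Ik}
\frac{I_k(n)}{w_n}\sim\frac{2\eta^k(\pi cA)^{k-1}}{k!}\cdot\frac{n^{(m+1/2)(k-1)}}{k^{(m-1)(n+k-1)+k/2}}\Bigl(1+\sum_{i\geq1}\frac{a_{k,i}}{n^i}\Bigr),
\end{equation}
with constants $a_{k,i}$ depending on $m$. If \eqref{eq:exact} is cut off just before the term $\pm I_k(n)$, then the remainder is asymptotic to that term.
\end{thm}

For example, when $m=2$ we get
\[
C_n^{(2)}-I_1(n)\sim-4\pi e^{9/2}\,n^5\,3^{-n-9/2}\,(2n-1)!!.
\]
Recovering the coefficients of a divergent series from the jump of a function across a cut is a familiar device in perturbation theory (cf.~Bender--Wu \cite{bw}). Here we apply it to the power of $\ell$ in \eqref{eq:lagrange}.

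\begin{proof}
By \eqref{eq:mellin}, both $q(t)$ and $tq'(t)$ are $O(t^{-\sigma})$ on $(0,\infty)$ for every $\sigma>-1/m$. So for each $j\geq0$ the function $t^jq(t)$, extended by zero to $\RR$, is integrable and uniformly H\"older continuous. It follows that
\[
g_j(z)=\int_0^\infty\frac{t^jq(t)}{z-t}\,dt
\]
is bounded and holomorphic off $[0,\infty)$, and extends continuously to each side of this cut. For $g=g_0$, the Sokhotski--Plemelj formula gives the boundary values $g(t\mp i0)=H(t)\pm i\pi q(t)$; see \cite[Ch.~2]{musk}.

Expanding $1/(z-t)$ in a finite geometric series, we find
\[
g(z)=\sum_{d=1}^jw_dz^{-d}+z^{-j}g_j(z).
\]
Thus $zg(z)$ has the asymptotic expansion $\ell(1/z)$ as $z\to\infty$, uniformly in the cut plane including both edges.

Now integrate $z^{2n-1}g(z)^{n+1}/(2\pi i)$ around the boundary of a large disc cut along the positive axis. As the radius grows, the integral over the circle tends to $[u^{n-1}]\ell(u)^{n+1}$. By Cauchy's theorem and \eqref{eq:lagrange},
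\begin{equation}\label{eq:dispersion}
C_n^{(m)}=\frac2{\pi(n+1)}\int_0^\infty t^{2n-1}\,\Im\Bigl[\bigl(H(t)+i\pi q(t)\bigr)^{n+1}\Bigr]\,dt.
\end{equation}
The binomial theorem turns this into \eqref{eq:exact}.

We next estimate
\begin{equation}\label{eq:J}
\int_0^\infty t^{n+k-1}\Lambda(t)^{n+1-k}q(t)^k\,\frac{dt}t,
\end{equation}
where $\Lambda(t)$ is either $tH(t)$ or $t\,|H(t)+i\pi q(t)|$. The first choice gives the integral in $I_k(n)$. For both choices, $\Lambda$ is bounded on $(0,\infty)$ and has the expansion $\ell(1/t)=1+w_2/t+\dotsb$ at infinity.

Choose $M\geq1$ bounding $|\Lambda|$ and $q$, and choose $\delta>0$ with $M\delta^r<e^{-r}$. Substitute $t=A(ny/k)^r$, so that $\tau=ny/k$. The range $y\leq\delta$ contributes at most
\begin{equation}\label{eq:small}
M^{n+1}\bigl(A(n\delta/k)^r\bigr)^{n+k-1}
\end{equation}
in absolute value. The range $y\geq\delta$ contributes
\begin{equation}\label{eq:large}
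rc^kA^{n+k-1}\Bigl(\frac nk\Bigr)^{r(n+k-1)+k/2}\int_\delta^\infty(ye^{-y})^{rn}\,y^{r(k-1)+k/2-1}\,\psi_n(y)\,dy,
\end{equation}
where
\[
\psi_n(y)=\Lambda(t)^{n+1-k}\Bigl(\frac{q(t)}{c\,\tau^{1/2}e^{-r\tau}}\Bigr)^k.
\]

We expand $\log\psi_n$ using \eqref{eq:q} and the expansion of $\Lambda$. The term $nw_2/t$ equals $3k/(2y)$ if $m=2$, and is $O(1/n)$ if $m\geq3$. All other terms are $O(1/n)$. Hence, uniformly for $y\geq\delta$,
\[
\psi_n(y)\sim\eta^{k/y}\Bigl(1+\sum_{i\geq1}p_i(1/y)\,n^{-i}\Bigr)
\]
for certain polynomials $p_i$. The function $ye^{-y}$ has a unique maximum at $y=1>\delta$, and it is nondegenerate. By Laplace's method, applied term by term, the integral in \eqref{eq:large} is $\eta^ke^{-rn}\sqrt{2\pi/(rn)}$ times an asymptotic series in $1/n$ with constant term $1$. By the choice of $\delta$, the quantity \eqref{eq:small} is exponentially smaller than \eqref{eq:large}.

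By Stirling's series, $w_n$ is $\sqrt m\,A^n(n/e)^{rn}$ times a series of the same kind. Since $rc\sqrt{2\pi/r}=\sqrt m$, we conclude that \eqref{eq:J} is
\[
w_n\,\eta^k(cA)^{k-1}\,n^{(r+1/2)(k-1)}\,k^{-r(n+k-1)-k/2}
\]
times such a series. Multiplying by $\frac{2\pi^{k-1}}{n+1}\binom{n+1}k$ proves \eqref{eq:Ik}.

Finally, for real $a$ and $b$, Taylor's formula gives
\[
\Bigl|(a+ib)^{n+1}-\sum_{j<k}\binom{n+1}ja^{n+1-j}(ib)^j\Bigr|\leq\binom{n+1}k|b|^k|a+ib|^{n+1-k},
\]
because $|a+isb|\leq|a+ib|$ for $0\leq s\leq1$. We insert this in \eqref{eq:dispersion} and use the second choice of $\Lambda$. It shows that the remainder after cutting off before $I_k$ is $O(I_k(n))$. Applying this with $k+2$ in place of $k$, we see that the same remainder is $\pm I_k(n)+O(I_{k+2}(n))$. By \eqref{eq:Ik} we have $I_{k+2}(n)=o(I_k(n))$, which finishes the proof.
\end{proof}

\begin{remark}
The $a_{1,i}$ are the higher terms of \eqref{eq:hainzl}, normalized by $w_n$, and they are easy to compute. For $m=2$ the function $q$ is elementary, and we carry out Laplace's method with $\log\ell(u)=3u+\frac{21}2u^2+69u^3+\dotsb$. For $m\geq3$ and fixed $K$ we have $T_K/T_0=O(n^{-(m-2)K})$, so by Theorem \ref{thm:uniform} each coefficient involves only finitely many $T_j$. We find
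\begin{align*}
C_n^{(2)}&\sim2e^{3/2}\,(2n-1)!!\,\Bigl(1+\frac9{2n}+\frac{597}{16n^2}+\dotsb\Bigr),\\
C_n^{(3)}&\sim\frac{2\,(3n)!}{6^n\,n!}\Bigl(1+\frac{20}{9n}+\frac{380}{81n^2}+\dotsb\Bigr).
\end{align*}
\end{remark}

\section{Connection with matrix models}\label{s:mm}

\subsection{}
The matrix model behind the $C_n^{(m)}$ in \cite[\S6]{gunnells} is formal: its expectation does not come from a positive measure. The random variable $\xi$ of \S\ref{s:asymp} gives a probabilistic model with the same leading coefficients.

Let $X$ be an $N\times N$ GUE matrix with $\EE|X_{ij}|^2=1$. Let $\Xi$ be a diagonal matrix of independent copies of $\xi$, independent of $X$, and put $Z=N^{-1/2}\,\Xi^{1/2}X\,\Xi^{1/2}$. Moments of matrices with such a rank one pattern of variances are well understood (see for example Preciado--Rahimian \cite{pr}). The only new ingredient here is the choice of $\xi$.

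\begin{prop}\label{prop:moments}
We have
\[
\lim_{N\to\infty}N^{-1}\,\EE\Tr Z^{2n}=C_n^{(m)}.
\]
Consequently $(C_n^{(m)})_{n\geq0}$ is the moment sequence of a probability measure on $[0,\infty)$, and in particular it is log-convex.
\end{prop}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$, Wick's formula expresses the expectation of $\Tr(\Xi X)^{2n}$ over $X$ as a sum over the orientable gluings of a $2n$-gon. A gluing contributes $\prod_v\Tr\Xi^{\deg v}$, where $v$ runs over the vertices of the glued graph. If there are $p$ vertices, the expectation of this product is $N^p\prod_vw_{\deg v}+O(N^{p-1})$. We have $p\leq n+1$, and the gluings with $p=n+1$ correspond to the plane trees with $n$ edges. So the limit is the sum \eqref{eq:trees}.

The matrix $Z^2$ is positive semidefinite. Passing to the limit, the Hankel matrices $(C_{i+j}^{(m)})$ and $(C_{i+j+1}^{(m)})$ are positive semidefinite. By Stieltjes's theorem, this is the condition for being a moment sequence on $[0,\infty)$. Log-convexity follows from the Cauchy--Schwarz inequality.
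\end{proof}

\end{document}
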